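\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\CC{\mathcal C}\def\EE{\mathcal E}\def\FF{\mathcal F}
\def\MM{\mathcal M}\def\ZZ{\mathcal Z}\def\HH{\mathbf H}
\def\Vec{\operatorname{Vec}}\def\Rep{\operatorname{Rep}}
\def\Hom{\operatorname{Hom}}\def\ord{\operatorname{ord}}
\def\qdim{\operatorname{qdim}}

\begin{document}
\begin{center}
{\Large\bf Minimal modular extensions of given central charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite group. A holomorphic vertex operator algebra $V$ with a faithful $G$-action determines a minimal modular extension $\CC_{V^G}$ of $\Rep(G)$, hence a class in $H^3(G,S^1)$. We study which classes occur in a given central charge $c$. If $G$ is nilpotent and the primes dividing $|G|$ exceed $c$, they are exactly the classes given by toral actions on one arbitrarily chosen holomorphic lattice vertex operator algebra of rank $c$. The bound on the primes is optimal, and nilpotency cannot be omitted. For any group with $d$ generators, every class is realized by a lattice of rank $8\lceil d/4\rceil|G|$. For abelian groups central charge $O(|G|^{1/3})$ suffices, and this order is optimal. For $G$ elementary abelian of order $p^3$ with $p\equiv1\pmod4$, the least central charge of every class is computed.
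\end{abstract}

\section{Introduction}

This paper refines the theorem of Dong, Ng and Ren \cite{DNR} on holomorphic orbifolds by fixing the central charge. Let $G$ be a nontrivial finite group and $\EE=\Rep(G)$. The minimal modular extensions of $\EE$ form a group $\MM(\EE)$, which we identify with $H^3(G,S^1)$ through $\alpha\mapsto(\ZZ(\Vec_G^\alpha),\iota_\alpha)$ \cite{LKW}. It is proved in \cite{DNR} that the extensions $\CC_{V^G}$ with $V$ holomorphic form a subgroup $\MM_v(\EE)$, and that the pointed extensions come from lattices.

The equality $\MM_v(\EE)=\MM(\EE)$, left open in \cite{DNR}, is now known. It follows from the construction of Evans and Gannon \cite{EG}, \cite[Theorem 3.2]{GR} and Riesen's theorem on the rationality of orbifolds \cite{Ri}; see also \cite[Lemma 4.2]{DLRW}. These results do not determine the central charges in which a class occurs.

For a positive multiple $c$ of $8$, let $\MM_v^c(\EE)$ be the set of classes realized in central charge $c$. Tensoring with $V_{E_8}$ shows that these sets increase with $c$. Let $c(G,\alpha)$ be the least $c$ with $\alpha\in\MM_v^c(\EE)$, and put $c(G)=\max_\alpha c(G,\alpha)$. The standing assumptions are those of \cite{DNR}. In particular, unitarity is not assumed.

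Our main result, Theorem \ref{main}, determines $\MM_v^c(\EE)$ when $G$ is nilpotent and all primes dividing $|G|$ exceed $c$:
\[
\alpha\in\MM_v^c(\EE)\iff
\begin{array}{l}
\ZZ(\Vec_G^\alpha)\text{ is pointed, and its metric group is the discriminant}\\
\text{form of a positive definite even lattice of rank }c.
\end{array}
\]
So in this range the lattice construction of \cite{DNR} accounts for every holomorphic vertex operator algebra, with no loss of central charge. The statement fails for every prime $p<c$. It also fails for a non-nilpotent subgroup of the Monster.

For arbitrary groups we make the equality $\MM_v(\EE)=\MM(\EE)$ effective. Theorem \ref{growth} gives
\[
c(G)\le8\lceil d/4\rceil|G|\ \text{ if $G$ has $d$ generators},\qquad
c(G)\le8|G|^{1/3}+O(|G|^{1/4})\ \text{ if $G$ is abelian}.
\]
The exponent $1/3$ is optimal. We do not determine the optimal exponent for general groups, but show that it lies between $1/2$ and $1$. Theorem \ref{cube} computes $c(G,\alpha)$ for all classes, pointed or not, when $G$ is elementary abelian of order $p^3$ and $p\equiv1\pmod4$. The values are $8$, $2p-2$ and $2p+6$.

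The lower bounds come from comparing the $p$-adic valuations of a character at different cusps. For modular forms of level $p$ such comparisons go back to Deligne and Rapoport \cite[VII.3]{DR}, and to Serre's use of traces and auxiliary forms \cite{Se}. The closest earlier work in conformal field theory is \cite{An}. There, divisibility of twisted characters and modular invariance are used to bound the central charge in the presence of a Lieb--Schultz--Mattis anomaly, as suggested in \cite{AB}. Proposition \ref{lsm}(1) is a bound of that kind, and we claim no novelty for it. Inequalities of this sort do not by themselves give Theorem \ref{main}, since in the critical case the discriminant form must also satisfy a determinant condition. In that case we produce simple currents of weight less than $1/4$, and deduce that $V^G$ is itself a lattice vertex operator algebra. The general upper bound follows the strategy of \cite{EG}, with the Magnus embedding in place of a permutation representation.

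Section 2 reviews holomorphic orbifolds. Section 3 proves the inequality for modular forms, and Section 4 applies it to pointed vertex operator algebras. Section 5 contains the lattice constructions. The main theorems are proved in Section 6.

\section{Holomorphic orbifolds}

A vertex operator algebra $U$ is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. We call it \emph{positive} if, in addition, its irreducible modules other than $U$ have positive conformal weight. Its module category $\CC_U$ is modular \cite{H2}. As in \cite{DNR}, $\HH_G$ denotes the collection of strongly rational holomorphic $V$ with a faithful $G$-action such that $V^G$ is positive. The class of $\CC_{V^G}$ is denoted by $\alpha(V)$. Lattices are positive definite, $C_n$ is the cyclic group of order $n$, and $\Z_p$ is the ring of $p$-adic integers.

We use the following known facts.
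\begin{enumerate}
\item[(O1)] If $V$ is strongly rational, so is $V^G$ (\cite[Theorem 1.4]{Ri}, building on \cite{CM,Mc}). Suppose $V^G$ is positive. An irreducible twisted $V$-module $M$ decomposes as $\bigoplus_\lambda W_\lambda\otimes M_\lambda$ under the projective action of its stabilizer $G_M$. The $M_\lambda$ exhaust the irreducible $V^G$-modules, different $G$-orbits of twisted modules give inequivalent ones, and
\[
\qdim M_\lambda=\dim W_\lambda\cdot[G:G_M]\cdot\qdim M
\]
(\cite{DRX}, \cite[Theorem 5.1]{DNR}).

\item[(O2)] A holomorphic $V$ has a unique irreducible $g$-twisted module $V(g)$ \cite{DLM}. For a faithful action, $V\in\HH_G$ if and only if $V(g)$ has positive weight for all $g\ne1$. This condition passes to subgroups and tensor products. It holds for a lattice vertex operator algebra if each $g$ is conjugate to an automorphism preserving the standard Cartan subalgebra, by the construction of the twisted modules \cite{BK}.

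\item[(O3)] For $V\in\HH_G$ the $V(g)$ are the simple objects of $(\CC_{V^G})_V\cong\Vec_G^{\alpha(V)}$, and induction to $V$ is the forgetful functor of the center. The class $\alpha(V)$ is compatible with restriction to subgroups and is multiplicative under tensor products \cite[Section 7]{DNR}. For an action with a kernel we define $\alpha(V)$ by inflation, and the same properties hold.

\item[(O4)] The simple conformal extensions of a positive $U$ correspond to the condensable algebras in $\CC_U$. They are positive, and their modules are the local modules \cite{HKL}. If $\CC_U\cong\ZZ(\Vec_G^\alpha)$, the algebra $\iota_\alpha(\C[G]^*)$ gives $V\in\HH_G$ with $V^G=U$ and $\alpha(V)=\alpha$ \cite{EG,GR}.

\item[(O5)] Call $\alpha$ \emph{pointed} if $\ZZ(\Vec_G^\alpha)$ is pointed; then $G$ is abelian. For abelian $G$, antisymmetrization is an epimorphism $\varphi^*:H^3(G,S^1)\to\Hom(\bigwedge^3G,S^1)$ whose kernel consists of the pointed classes \cite{MN}. The lifts of $g_2$ and $g_3$ to $V(g_1)$ have commutator $\varphi^*(\alpha(V))(g_1,g_2,g_3)^{\pm1}$, since the cocycle of the projective action is the slant product of \cite{DPR}.
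\end{enumerate}

A \emph{metric group} is a finite abelian group $A$ with a quadratic form $\theta:A\to S^1$ whose bicharacter $B(x,y)=\theta(x+y)/\theta(x)\theta(y)$ is nondegenerate. Its least number of generators is denoted by $\ell(A)$. A subgroup $I$ is \emph{isotropic} if $\theta|_I=1$, and \emph{Lagrangian} if also $I=I^\perp$. We call $A$ \emph{metabolic} if it has a Lagrangian subgroup. In that case $|A|$ is a square and every maximal isotropic subgroup is Lagrangian. The orthogonal sum of eight copies of any metric group is metabolic (see \cite[Section 5.3]{DMNO}).

A pointed class $\alpha$ is the same as a metric group $\Gamma^\alpha$ with a Lagrangian embedding of $\hat G$, up to isomorphism \cite[Proposition 8.6]{DNR}. Thus $\ell(\Gamma^\alpha)\le2\ell(G)$. An action on $V_L$ is \emph{toral} if it is given by automorphisms $e^{2\pi i\lambda(0)}$ with $\lambda\in\Q\otimes L$. Its fixed point subalgebra is $V_K$ for a sublattice $K$ of finite index.

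\begin{lem}\label{toral}
Let $\alpha$ be pointed and let $c$ be a positive multiple of $8$.
\begin{enumerate}
\item[\rm(1)] If $\Gamma^\alpha\cong K^\circ/K$ for an even lattice $K$ of rank $c$, then $\alpha$ is realized by a faithful toral action on $V_L$, where $L$ is the even unimodular lattice with $L/K=\hat G$.
\item[\rm(2)] Such a lattice $K$ exists if $c>\ell(\Gamma^\alpha)$.
\end{enumerate}
\end{lem}

Part (1) is the construction in the proof of \cite[Theorem 8.7]{DNR}. Part (2) is \cite[Corollary 1.10.2]{Ni}.

\section{Modular forms and valuations}

Fix a prime $p$ and a valuation $v$ on $\overline\Q\subset\C$ with $v(p)=1$. Congruences are taken modulo its maximal ideal. Throughout we write
\[
\gamma=\begin{pmatrix}a&a'\\b&b'\end{pmatrix}\in SL_2(\Z),\qquad s=\gamma\infty=a/b,\qquad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Let $f$ be holomorphic on the upper half plane and modular of weight $k$ for a subgroup of finite index. We call $f$ \emph{arithmetic} if each $f|\gamma$ is a Laurent series in some $q^{1/n}$ whose coefficients lie in a number field and have bounded denominators. Let $v_s(f)$ be the least valuation of a coefficient of $f|\gamma$, and $\ord_s(f)$ the least exponent of $q$ in it. Both depend only on $s$. Both are additive on products, the first by Gauss's lemma.

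\begin{lem}\label{sturm}
Let $F\ne0$ be arithmetic of weight $12n$. Among the cusps at which $v_s(F)$ is least, there is one with $\ord_s(F)\le n$.
\end{lem}

\begin{proof}
After dividing by $\Delta^n$ and scaling, we may assume that $n=0$ and that the least valuation is $0$. Let $F_1,\dots,F_r$ be the distinct translates of $F$, where $F_1,\dots,F_m$ are those of valuation $0$. The $m$-th elementary symmetric function of $F_1,\dots,F_r$ is a polynomial in the modular function $j$ with $v$-integral coefficients. It is congruent to $F_1\cdots F_m$, whose reduction is nonzero. A nonzero polynomial in the reduction of $j=q^{-1}+\cdots$ has order at most $0$. Hence some $F_i$ with $i\le m$ has order at most $0$.
\end{proof}

Integrals below are taken over $\Q_p$, with the Haar measure $\mu$ for which $\mu(\Z_p)=1$.

\begin{prop}\label{ineq}
Let $f\ne0$ be arithmetic of weight $k$. Let $\phi:\Q_p\to\Q$ be locally constant with compact support, and put $\phi(\infty)=0$. Suppose that $v_s(f)\ge v_\infty(f)+\phi(s)$ for all cusps $s$, and that $\ord_s(f)\ge h$ for all cusps outside a bounded subset of $\Q_p$. Then
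\[
k\ge12h+(p-1)\int\phi.
\]
\end{prop}

\begin{proof}
The function $t(\tau)=\Delta(\tau)/\Delta(p\tau)$ is invariant under $\Gamma_0(p)$ and has order $1-p$ at $\infty$. Since $t(-1/\tau)=p^{12}\Delta(\tau)/\Delta(\tau/p)$, we have $v_s(t)=12$ for $s\in\Z_p$ and $v_s(t)=0$ otherwise.

For a ball $D=r+p^m\Z_p$ with $r\in\Z[1/p]$ and $m\in\Z$, put $M=\left(\begin{smallmatrix}1&-r\\0&p^m\end{smallmatrix}\right)$ and $t_D(\tau)=t(M\tau)$. Write $M\gamma=\gamma'M'$ with $\gamma'\in SL_2(\Z)$ and $M'$ upper triangular. Substituting $M'\tau$ for $\tau$ multiplies the coefficients of a series by roots of unity. So $t_D^{\pm1}$ are arithmetic, and
\[
v_s(t_D)=v_{Ms}(t)=12\cdot1_D(s).
\]
If $rb$ and $p^mb$ lie in $p\Z$ and $p\mid b$, the first column $(a-rb,\,p^mb)$ of $M\gamma$ is a primitive integer vector. We may then take $\gamma'\in\Gamma_0(p)$ and $M'$ with diagonal $(1,p^m)$. This gives
\begin{equation}\label{ord}
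\ord_s(t_D)=-(p-1)\mu(D).
\end{equation}
Thus \eqref{ord} holds outside a bounded set. If $r=0$ and $m\le0$, it holds for all $s\notin D$.

Write $\phi$ as a finite rational combination of functions $1_D$. Choose a ball $D_0\supset\Z_p$ containing these balls, so large that $\ord_s(f)\ge h$ and all the equalities \eqref{ord} hold for $s\notin D_0$. For rational $\epsilon>0$ write $\phi-\epsilon1_{D_0}=\sum m_D1_D$. Take $n>0$ with all $nm_D\in\Z$, and put
\[
F=f^{12n}\prod_Dt_D^{-nm_D}.
\]
Then $v_s(F)\ge v_\infty(F)$ for all $s$, with strict inequality on $D_0$. Lemma \ref{sturm} gives a cusp $s\notin D_0$ with
\[
nk\ge\ord_s(F)\ge12nh+n(p-1)\Big(\int\phi-\epsilon\mu(D_0)\Big).
\]
Let $\epsilon$ tend to $0$.
\end{proof}

All forms to which we apply the proposition are holomorphic at the cusps. Unless stated otherwise we take $h=0$.

\section{Pointed vertex operator algebras}

Let $A$ be a metabolic metric $p$-group. A \emph{system of weight $k$} on $A$ is a family $(f_x)_{x\in A}$ of nonzero convergent $q$-series with nonnegative integer coefficients, such that $f_0=1+O(q)$, the order $h_x$ of $f_x$ is positive for $x\ne0$, and
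\begin{equation}\label{weil}
f_x|T=\theta(x)f_x,\qquad f_x|S=|A|^{-1/2}\sum_{z\in A}B(x,z)^{-1}f_z
\end{equation}
in weight $k$. This is the Weil representation, which has finite image, so the $f_x$ are arithmetic.

Suppose that $G$ is a $p$-group, $V\in\HH_G$ has central charge $c$, and $V^G$ is pointed with irreducible modules $M^x$, $x\in A$. Then $f_x=\eta^c\chi_{M^x}$ is a system of weight $c/2$ \cite{Z,H2,DLN}, and $h_x$ is the conformal weight of $M^x$.

Two operations produce new systems. Products of the $f_x$ give a system of weight $nk$ on $A^n$. For an isotropic subgroup $H$, the sums of the $f_x$ over cosets of $H$ give a system of weight $k$ on $H^\perp/H$.

For $A\cong\bigoplus_iC_{N_i}$ put
\[
\lambda(A)=\sum_i\Big(1-\frac1{N_i}\Big),\qquad
\phi_A=\frac12\sum_i\sum_{j=1}^{v(N_i)}1_{p^j\Z_p}.
\]
If $A[a]$ denotes the kernel of multiplication by $a$, then
\begin{equation}\label{int}
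\phi_A(a/b)=\tfrac12v(|A[a]|),\qquad(p-1)\int\phi_A=\tfrac12\lambda(A),\qquad\lambda(A)\ge(1-1/p)\ell(A).
\end{equation}
Let $J$ be a subgroup such that $J^\perp$ is isotropic. Put $\bar A=J/J^\perp$ and
\[
f_{x,y}=\sum_{z\in x+J}B(z,y)f_z\qquad(x,y\in A).
\]
The series $f_{0,y}$ has constant term $1$, so $v_\infty(f_{0,y})=0$.

\begin{lem}\label{transform}
Put $x'=ax+by$.
\begin{enumerate}
\item[\rm(1)] The form $f_{x,y}|\gamma$ is a linear combination of the $f_z$ with $z\in x'+J$, whose coefficients have valuation at least $\phi_{\bar A}(s)$.
\item[\rm(2)] If $p$ is odd and $p\nmid a$, then $v_s(f_{x,y})=v_\infty(f_{x',y''})$ for some $y''\in A$.
\item[\rm(3)] If $J$ is Lagrangian and $y\in A$, the forms $Z_{(m,n)}=\theta(y)^{-mn}f_{my,ny}$ satisfy $Z_\xi|\gamma=Z_{\xi\gamma}$ for all $\xi\in\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{weil} defines a unitary right action on the coefficient functions $\psi$ of sums $\sum\psi(z)f_z$. Put $(W_{x,y}\psi)(z)=B(z,y)\psi(z-x)$. The coefficient function of $f_{x,y}$ is $W_{x,y}1_J$. Direct computation gives
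\begin{equation}\label{heis}
(W_{x,y}\psi)|T=\theta(x)^{-1}W_{x,x+y}(\psi|T),\qquad
(W_{x,y}\psi)|S=B(x,y)W_{y,-x}(\psi|S).
\end{equation}
If $J$ is Lagrangian then $1_J$ is invariant, and (3) follows. In general, $(W_{x,y}\psi)|\gamma$ equals $W_{x',y'}(\psi|\gamma)$ up to a root of unity, where $(x',y')=(x,y)\gamma$.

The function $1_J|\gamma$ is supported on $J$ and is the pullback of $\psi=1_{\bar A}|\gamma$. Since $1_{\bar A}$ is fixed by all $W_{z,0}$, the function $\psi$ is an eigenvector of all $W_{az,a'z}$ with $z\in\bar A$, and the eigenvalues are roots of unity. Taking $z\in\bar A[a]$ shows that $\psi$ is supported on one coset of $\bar A[a]^\perp=a\bar A$. Taking arbitrary $z$ shows that its values on this coset agree up to roots of unity. By unitarity, any such value $\beta$ satisfies $\beta\bar\beta=|\bar A[a]|$. It lies in a cyclotomic field of $p$-power conductor, which has only one prime above $p$. Hence $v(\beta)=v(\bar\beta)=\phi_{\bar A}(s)$, which proves (1).

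For (2), choose $t\in\Z$ with $at\equiv a'$ modulo $|A|$. Both $\psi$ and $\theta^t$ are eigenvectors of all $W_{z,tz}$, so $\psi/\theta^t$ is a multiple of a character. This function is even and $p$ is odd, so it is a constant, of valuation $0$. Therefore $f_{x,y}|\gamma$ is a unit times $f_{x',\,y'-tx'}|T^t$.
\end{proof}

Taking $J=A$ and applying Proposition \ref{ineq} to $f_{0,0}$, we get
\begin{equation}\label{length}
2k\ge\lambda(A)\ge(1-1/p)\ell(A).
\end{equation}

\begin{prop}\label{isometry}
Let $p\ge5$. Suppose that $A$ has an isometry $\sigma\ne1$ of $p$-power order with $f_{\sigma x}=f_x$ for all $x$. Then $2k>p-1$.
\end{prop}

\begin{proof}
Choose a $\sigma$-stable isotropic subgroup $H$, maximal such that $\sigma$ is nontrivial on $H^\perp/H$, and replace $A$ by $H^\perp/H$. The group $(\sigma-1)A$ contains a $\sigma$-fixed element $u$ of order $p$. Fixed elements are orthogonal to $(\sigma-1)A$ and $p$ is odd, so $u$ is isotropic. By maximality, $\sigma x=x+j(x)u$ for $x\in u^\perp$, where $j:u^\perp/\langle u\rangle\to\F_p$ is a homomorphism.

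We claim that $j\ne0$. Otherwise $\sigma$ fixes $u^\perp$, so $(\sigma-1)A\subset\langle u\rangle$. For $x\notin u^\perp$ write $\sigma x=x+iu$. Then $\theta(x)=\theta(\sigma x)=\theta(x)B(x,u)^i$ forces $i=0$. Hence $\sigma=1$, a contradiction.

If $j(x)\ne0$, the coset $x+\langle u\rangle$ is a single $\sigma$-orbit, and the sum of the system over it is $pf_x$. Replacing $A$ by $u^\perp/\langle u\rangle$, we obtain a system and an element $w$ of order $p$ such that
\[
p\text{ divides }f_x\text{ whenever }x\notin w^\perp.
\]

Suppose that $w$ is isotropic. Take a Lagrangian $J$ containing $w$, and take $y\notin w^\perp$. For $p\nmid b$ the coset $by+J$ does not meet $w^\perp$. Lemma \ref{transform}(1) gives $v_s(f_{0,y})\ge1_{\Z_p}(s)$, so $k\ge p-1$ by Proposition \ref{ineq}.

Otherwise $A=\langle w\rangle\perp A'$, and $A'\ne0$ because $|A|$ is a square. We use the system on $A^4$. The group $\langle w\rangle^4$ has a Lagrangian subgroup $\Lambda$. The plane $\langle w\rangle^4/\Lambda$ has $p+1>4$ lines. So there is $y\in\langle w\rangle^4$ whose image spans a line not spanned by a coordinate vector. For $p\nmid b$, every element of $by+\Lambda$ then has at least two nonzero coordinates. With $J=\Lambda\oplus A'^4$, Lemma \ref{transform}(1) gives
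\[
v_s(f_{0,y})\ge2\cdot1_{\Z_p}(s)+\phi_{A'^4}(s).
\]
Proposition \ref{ineq} yields $4k\ge2(p-1)+2\lambda(A')>2(p-1)$.
\end{proof}

\begin{prop}\label{light}
If $p>2k\ge8$ and $\ell(A)\ge2k$, then $A$ is generated by the elements $x$ with $h_x<1/4$.
\end{prop}

\begin{proof}
Suppose that these elements generate a proper subgroup $A_0$. Choose $w\in A_0^\perp$ of order $p$, and a nonzero solution of $e_1^2+e_2^2+e_3^2=0$ in $\F_p$. Then $u=(e_1w,e_2w,e_3w)$ is isotropic of order $p$. We use the system of weight $3k$ on $A^3$, with $J=u^\perp$. Since $A_0^3\subset J$,
\begin{equation}\label{heavy}
h_z\ge1/4\quad\text{for all }z\notin J.
\end{equation}
The group $\bar A=u^\perp/\langle u\rangle$ has $\ell(\bar A)\ge6k-2$. By \eqref{int} and $2k\le p-1$,
\[
\delta:=3k-\tfrac12\lambda(\bar A)\le1+\frac{3k-1}p\le\frac{5(p-1)}{2p}.
\]
Let $\nu\ge0$ be the minimum of $v_\infty(f_{x,y})$ over all $x\notin J$ and all $y$. It is finite because $f_{x,0}\ne0$.

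First take $y\notin J$. For $s\in\Z_p^\times$ we have $p\nmid ab$, so $v_s(f_{0,y})\ge\nu$ by Lemma \ref{transform}(2). Together with Lemma \ref{transform}(1), this allows $\phi=\phi_{\bar A}+\nu1_{\Z_p^\times}$ in Proposition \ref{ineq}. We obtain
\begin{equation}\label{nu}
\frac{(p-1)^2}p\,\nu\le\delta.
\end{equation}

Next take $x\notin J$ and $y$ attaining the minimum $\nu$. As $J$ has index $p$, the cusps with $ax+by\in J$ are those in one ball $D=r+p\Z_p$ with $r\in\Z$. Outside $D\cup p\Z_p$ we have $v_s(f_{x,y})\ge\nu$ by Lemma \ref{transform}(2). At every cusp we have $v_s(f_{x,y})\ge\phi_{\bar A}(s)$. For $s\notin D$ we also have $\ord_s(f_{x,y})\ge1/4$, by \eqref{heavy} and Lemma \ref{transform}(1). So Proposition \ref{ineq} applies with $h=1/4$ and $\phi=\phi_{\bar A}-\nu1_D-\nu1_{p\Z_p}$. With \eqref{nu} it gives
\[
3\le\delta+\frac{2(p-1)}p\,\nu\le\frac{p+1}{p-1}\,\delta\le\frac{5(p+1)}{2p}.
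\]
This is impossible for $p>5$.
\end{proof}

\begin{thm}\label{rigid}
Let $G$ be a $p$-group and let $V\in\HH_G$ have central charge $c<p$. Suppose that $U=V^G$ is pointed and that its metric group $A$ has $\ell(A)\ge c$. Then $U\cong V_K$ for an even lattice $K$ of rank $c$.
\end{thm}

\begin{proof}
Put $X=\{x\in A\mid h_x<1/4\}$ and $e(x,y)=h_{x+y}-h_x-h_y$. For $x\in X$ take a nonzero intertwining operator $\mathcal Y$ of type $\binom{U}{M^x\,M^{-x}}$. Since $M^{-x}$ is contragredient to $M^x$, there are lowest weight vectors $u\in M^x$ and $u'\in M^{-x}$ with
\[
\mathcal Y(u,z)u'=z^{-2h_x}(\mathbf1+z\beta_x+\cdots),\qquad\beta_x\in U_1.
\]
We claim that for $y\in X$ the zero mode $\beta_x(0)$ acts on the lowest weight space of $M^y$ as the scalar $e(x,y)$.

Let $w$ and $w'$ be lowest weight vectors of $M^y$ and of its contragredient, and put
\[
\Phi(z)=\langle w',Y_{M^y}(\mathcal Y(u,z-1)u',1)w\rangle.
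\]
By the associativity and commutativity of intertwining operators \cite{H1}, $\Phi$ continues to a multivalued analytic function on $\C\setminus\{0,1\}$. For $|z|<1$ it is a product of intertwining operators with intermediate module $M^{y+x}$, and for $|z|>1$ it is one with intermediate module $M^{y-x}$. Its expansions at $0$, $1$ and $\infty$ therefore lie in
\[
z^{e(x,y)}\C[[z]],\qquad(z-1)^{-2h_x}\C[[z-1]],\qquad z^{h_y-h_x-h_{y-x}}\C[[z^{-1}]].
\]
So $z^{-e(x,y)}(z-1)^{2h_x}\Phi(z)$ is entire, and its growth exponent is at most
\[
2h_x+2h_y-h_{y+x}-h_{y-x}<1.
\]
It is thus constant, and $(z-1)^{2h_x}\Phi(z)=\langle w',w\rangle z^{e(x,y)}$ near $z=1$. Differentiating at $z=1$ proves the claim.

The normalized trace of zero modes on the lowest weight space of $M^y$ is a linear form on $U_1/[U_1,U_1]$. By the claim it sends $\beta_x$ to $e(x,y)$. Hence the rational matrix $(e(x,y))_{x,y\in X}$ has rank $r\le\dim U_1/[U_1,U_1]$. Its rows generate a free abelian group of rank $r$. We have $e^{2\pi ie(x,y)}=B(x,y)$, and $X$ generates $A$ by Proposition \ref{light}. So the image of this free group in $(\Q/\Z)^X$ is isomorphic to $A$. Thus $r\ge\ell(A)\ge c$.

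By Dong and Mason \cite{DM}, the Lie algebra $U_1$ is reductive, its rank is at most the effective central charge $\tilde c$, and $U$ is a lattice vertex operator algebra if the rank equals $\tilde c=c$. Here $\tilde c=c$ by positivity, and the center of $U_1$ has dimension at least $c$. The theorem follows.
\end{proof}

We now treat the classes of abelian groups which are not pointed. For part (1), compare \cite{An}.

\begin{prop}\label{lsm}
Let $G$ be an abelian $p$-group, let $V\in\HH_G$ have central charge $c$, and let $\varphi^*(\alpha(V))(g,g_2,g_3)$ have order $N>1$.
\begin{enumerate}
\item[\rm(1)] We have $c\ge2(N-1)$.
\item[\rm(2)] If $p\ge5$, $g$ has order $p$ and $c=2(p-1)$, then $\alpha(V)$ is trivial on $\langle g\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The algebra $V^{\langle g\rangle}$ is pointed by (O5). Let $J$ be the Lagrangian subgroup of constituents of $V$, and let $y$ be a constituent of $V(g)$. The $M^z$ with $z\in by+J$ are the eigenspaces of a lift of $g$ to $V(g^b)$. By (O5), the lifts of $g_2$ and $g_3$ preserve them, and their commutator is a scalar of order $N/\gcd(N,b)$. Taking determinants on each weight space shows that this number divides $f_z$. By Lemma \ref{transform}(1), Proposition \ref{ineq} applies to $f_{0,y}$ with $\phi=\sum_{0\le j<v(N)}1_{p^{-j}\Z_p}$. It gives $c/2\ge N-1$.

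(2) Put $\zeta=e^{2\pi i/p}$ and $\theta(y)=e^{2\pi im/p^2}$. The restriction of $\alpha(V)$ to $\langle g\rangle$ is trivial if $p\mid m$, by the list of twists for cyclic groups in \cite[Section 2.2]{EG}. The forms of Lemma \ref{transform}(3) satisfy
\begin{equation}\label{period}
Z_{(i+p,j)}=\zeta^{-mj}Z_{(i,j)},\qquad Z_{(i,j+p)}=\zeta^{mi}Z_{(i,j)}.
\end{equation}
We cancel these factors with the Klein forms \cite[Chapter 2]{KL}
\[
\mathfrak k_{(r,t)}=e^{\pi\sqrt{-1}\,t(r-1)}q^{r(r-1)/2}(1-z)\prod_{l\ge1}\frac{(1-q^lz)(1-q^l/z)}{(1-q^l)^2},
\qquad z=q^re^{2\pi\sqrt{-1}\,t}.
\]
They have no zeros, and $\mathfrak k_\xi|\gamma=\mathfrak k_{\xi\gamma}$ in weight $-1$. For $\xi\notin p\Z^2$ put $\kappa_\xi=\mathfrak k_{2\xi/p}$. The product shows that $\kappa_\xi$ satisfies \eqref{period} with $2$ in place of $m$. Choose $n\ge1$ with $m\equiv4-12n\pmod p$. Then
\[
F_\xi=Z_\xi\,\kappa_\xi^{-2}(\kappa_{2\xi}/\kappa_\xi)^{2n}
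\]
has weight $p+1$ and depends only on $\xi$ modulo $p$.

The form $E=\eta(\tau)^{2p}/\eta(p\tau)^2=1+O(q)$ has weight $p-1$ on $\Gamma_0(p)$, and $v_s(E)=1_{\Z_p}(s)$. So $F_{(0,1)}/E$ has weight $2$ on $\Gamma_1(p)$ and is holomorphic on the upper half plane. By the residue theorem its trace to $SL_2(\Z)$ has constant term $0$.

The terms of the trace are indexed by the nonzero $\xi=(i,j)\in\F_p^2$. For $i\ne0$, the form $Z_\xi$ is divisible by $p$ by the proof of (1), while $\kappa_\xi^{\pm1}$ and $\kappa_{2\xi}$ have integral coefficients. These terms are therefore $v$-integral. They fall into $T$-orbits of length $p$, so the sum of their constant terms is congruent to $0$. For $i=0$ the constant term is $(4+x_j)^n/x_j$, where $x_j=(\zeta^j-\zeta^{-j})^2\equiv0$. Using $\sum_{j=1}^{p-1}x_j^{-1}=-(p^2-1)/12$, we get
\[
0\equiv\sum_{j=1}^{p-1}\Big(\frac{4^n}{x_j}+n4^{n-1}\Big)\equiv\frac{4^{n-1}(1-3n)}3\equiv\frac{4^{n-2}m}3.
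\]
Hence $p\mid m$.
\end{proof}

\section{Lattice vertex operator algebras}

The idea of trivializing a class on an extension of $G$ and then orbifolding by the kernel is taken from \cite{EG}.

\begin{thm}\label{upper}
Let $G$ have order $n$ and be generated by $4m$ elements. Every $\alpha\in H^3(G,S^1)$ equals $\alpha(V_L)$ for some $V_L\in\HH_G$ with $L$ even unimodular of rank $8mn$.
\end{thm}

\begin{proof}
\emph{Step 1: an action of a wreath product.} Over every $\Z_p$ the lattice $E_8$ is a sum of four hyperbolic planes. So the discriminant form of $K=\sqrt n\,E_8^m$ is the direct sum of two Lagrangian subgroups $L_1/K$ and $L_2/K$, each isomorphic to $C_n^{4m}$. The character group $P$ of $L_1/K$ acts torally on $V_{L_1}$. Let $\Omega=P^n\rtimes G$ be the regular wreath product, acting on $W=V_{L_1}^{\otimes n}$. Then $W\in\HH_\Omega$ by (O2). We claim that its class $\omega$ is inflated from $G$.

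The extension $X=(V_{L_2}^{\otimes n})^G$ of $W^\Omega=(V_K^{\otimes n})^G$ is a condensable algebra of dimension $|P|^n$ in $\ZZ(\Vec_\Omega^\omega)$. Since $L_1\cap L_2=K$, each summand $V_{K^n+\lambda}\ne V_{K^n}$ of $V_{L_2}^{\otimes n}$ lies in a twisted module $W(x)$ with $1\ne x\in P^n$. By (O1), $\dim\Hom_{W^\Omega}(X,W)=1$. Hence the image of $X$ in $\Vec_\Omega^\omega$ is a connected separable algebra supported on $P^n$. Such an algebra is a twisted group algebra of a subgroup \cite{O}, and by dimension this subgroup is $P^n$.

As $X$ is commutative in the center, its modules in $\Vec_\Omega^\omega$ form a fusion category, and the free module functor is monoidal. The free modules on simple objects are invertible, exhaust the simple modules, and are indexed by $\Omega/P^n=G$. We obtain a monoidal functor $\Vec_\Omega^\omega\to\Vec_G^{\bar\omega}$ over the projection, for some $\bar\omega$. This proves the claim.

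\emph{Step 2: an extension of $G$.} Write $G=F/R$ with $F$ free of rank $4m$. Put $\tilde G=F/[R,R]R^n$, with projection $\pi:\tilde G\to G$ and kernel $H$. The Magnus embedding \cite{Ma} maps $F/[R,R]$ into $\Z[G]^{4m}\rtimes G$. The cokernel of $R/[R,R]\to\Z[G]^{4m}$ is the augmentation ideal, which is torsion free. Reduction modulo $n$ therefore embeds $\tilde G$ in $\Omega$ over $G$, with $H\subset P^n$.

Every class in $H^3(G,S^1)$ comes from $H^3(G,\mu_n)$, where $\mu_n$ is the group of $n$-th roots of unity. By the cup product reduction theorem \cite{EM}, cup product with the class of $\tilde G$ in $H^2(G,H)$ maps $H^1(G,\Hom(H,\mu_n))$ onto $H^3(G,\mu_n)$. The class of an extension vanishes when inflated to that extension. So $\pi^*$ is trivial on $H^3(G,S^1)$. In particular $\omega|_{\tilde G}=1=\pi^*\alpha$, and
\[
\CC_{W^{\tilde G}}\cong\ZZ(\Vec_{\tilde G}^{\pi^*\alpha})\quad\text{over }\Rep(\tilde G).
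\]

\emph{Step 3: descent to $G$.} Represent $\alpha$ by a normalized cocycle. The group algebra $\C[H]$, with half-braiding given by conjugation, is condensable in $\ZZ(\Vec_{\tilde G}^{\pi^*\alpha})$. Its modules in $\Vec_{\tilde G}^{\pi^*\alpha}$ form $\Vec_G^\alpha$, so its local modules form $\ZZ(\Vec_G^\alpha)$ (\cite{Sc}; see also \cite[Theorem 1]{EG}). On $\Rep(G)\subset\Rep(\tilde G)$ the free module functor is $\iota_\alpha$. By (O4) we obtain $V\in\HH_G$ of central charge $8mn$ with $\alpha(V)=\alpha$.

As an algebra over $W^{\tilde G}$, $V$ is $\C[H]\otimes\C[G]^*$. It contains $\C[G]^*$, which is $W^H$ by \cite[Theorem 6.3]{DNR}. The action of $H$ is toral, so $W^H$ is a lattice vertex operator algebra. Hence so is its simple conformal extension $V$.
\end{proof}

The next construction uses the familiar clock and shift symmetry of $SU(N)$ at level one (cf.\ \cite{AB}). For $N=5$ it gives the well-known non-toral subgroup $C_5^3$ of $E_8$.

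\begin{prop}\label{clock}
Let $N\ge2$. Put $r=2$ if $N$ is a power of a prime $p\equiv1\pmod4$, and $r=8$ otherwise. There is an action of $C_N^3$ on a holomorphic $V_L$ of rank $r(N-1)$, with positive fixed point subalgebra, such that $\varphi^*(\alpha(V_L))$ has order $N$.
\end{prop}

\begin{proof}
The discriminant form of $Q=A_{N-1}^r$ is $(\Z/N)^r$ with $\theta(x)=e^{\pi i(N-1)x\cdot x/N}$. Choose odd integers $y_1=1,y_2,\dots,y_r$ with $y\cdot y\equiv0\pmod{2N}$. For $r=2$ this is possible because $-1$ is a square modulo $N$. For $r=8$ it follows from the Chinese remainder theorem, since $-7$ is a square in $\Z_2$ and $-1$ is a sum of two squares in $\Z_p$ for odd $p$. There is a Lagrangian subgroup $\Lambda$ containing $y$: for $r=2$ it is $\langle y\rangle$, and for $r=8$ the form is metabolic. Let $L$ be the corresponding overlattice of $Q$.

Put $\zeta=e^{2\pi i/N}$. The group $SU(N)^r$ acts on every $V_{Q+x}$, compatibly with the vertex operators. Its central element $z\in(\Z/N)^r$ acts as $\zeta^{x\cdot z}$. So the central element $y$ acts trivially on $V_L$.

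Suitable multiples $X,Y\in SU(N)$ of the clock and shift matrices satisfy $[X,Y]=\zeta$ and $X^N=Y^N=(-1)^{N-1}$. Let $g_1$ be the central element $e_1=(1,0,\dots,0)$, and put
\[
g_2=(X,\dots,X),\qquad g_3=(Y^{y_1},\dots,Y^{y_r}).
\]
Then $[g_2,g_3]=y$. As the $y_i$ are odd, $g_2^N$ and $g_3^N$ lie in $\langle y\rangle$. So $g_1,g_2,g_3$ define an action of $C_N^3$ on $V_L$. Each of its elements is conjugate to a toral automorphism, so (O2) applies. Finally, $V_L(g_1)=\bigoplus_{x\in\pm e_1+\Lambda}V_{Q+x}$, with a sign depending on conventions. On this module $[g_2,g_3]$ acts as $\zeta^{\pm1}$. The assertion follows from (O5).
\end{proof}

\section{The sets $\MM_v^c(\EE)$}

\begin{thm}\label{main}
Let $L$ be any even unimodular lattice of rank $c$. Let $G$ be a nilpotent group whose order has only prime factors greater than $c$. For $\alpha\in H^3(G,S^1)$ the following are equivalent:
\begin{enumerate}
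\item[\rm(1)] $\alpha\in\MM_v^c(\EE)$;
\item[\rm(2)] $\alpha$ is realized by a faithful toral action of $G$ on $V_L$;
\item[\rm(3)] $\alpha$ is pointed and $\Gamma^\alpha$ is the discriminant form of an even lattice of rank $c$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{toral}. Assume (1), and let $V\in\HH_G$ have central charge $c$ and class $\alpha$.

Suppose first that $G$ is a $p$-group. We show that $V^G$ is pointed. If it is not, a composition series of $G$ gives a subgroup $G'$ and an automorphism $g$ of $U=V^{G'}$ of order $p$ such that $U$ is pointed and $U^{\langle g\rangle}$ is not. Let $A$ be the metric group of $U$. The map $M\mapsto M\circ g$ is an isometry of $A$ of order dividing $p$, and it preserves characters. Since $c\le p-1$, it is trivial by Proposition \ref{isometry}.

The number of irreducible $g^j$-twisted $U$-modules equals the number of $g^j$-stable irreducible $U$-modules \cite{DLM,DRX}, which is $|A|$. The squares of their quantum dimensions also sum to $|A|$, since they form one component of a faithfully graded fusion category with trivial component $\CC_U$. So they all have quantum dimension $1$. They are all $g$-stable: for $g^j\ne1$ this holds because $g$ is a power of $g^j$. Irreducible projective representations of a cyclic group have degree $1$. Now (O1) shows that $U^{\langle g\rangle}$ is pointed, a contradiction.

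If $\ell(\Gamma^\alpha)<c$, then (3) follows from Lemma \ref{toral}(2). Otherwise it follows from Theorem \ref{rigid}. By Lemma \ref{toral}(1), $\alpha$ is realized by a toral action on $V_{L'}$ for some even unimodular $L'$ of rank $c$. This action is an embedding of $G$ in $L'\otimes\Q_p/\Z_p$. Its class depends only on this embedding and on $L'\otimes\Z_p$, which together determine the discriminant form of the fixed lattice and the embedding of $\hat G$. Both $L'\otimes\Z_p$ and $L\otimes\Z_p$ have rank $c$ and determinant $1$, and $p$ is odd, so they are isometric. This proves (2) for $p$-groups.

In general $G$ is the direct product of its Sylow subgroups. Each of them has a faithful toral action on $V_L$ realizing the restriction of $\alpha$. Together these give a faithful toral action of $G$. Its class is $\alpha$, because a cohomology class is determined by its restrictions to the Sylow subgroups.
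\end{proof}

\begin{rem}
Neither hypothesis on $G$ can be dropped. For every prime $p<c$, the inclusion $A_{p-1}\subset D_c^+$ gives a faithful action of $SU(p)$ on $V_{D_c^+}$. The clock and shift matrices generate a nonabelian $p$-group, for which (1) holds and (3) fails. Also, the Monster contains a nonabelian group $C_{59}\rtimes C_{29}$ \cite{At}, and both primes exceed the central charge $24$ of $V^\natural$. The twisted modules in question have positive weight, as the trace functions of \cite{Bo} show.
\end{rem}

\begin{coro}
Let $\alpha$ be pointed and put $\ell=\ell(\Gamma^\alpha)$. Let $r$ be the least rank of an even lattice with discriminant form $\Gamma^\alpha$. Then $\ell/2\le c(G,\alpha)\le r\le\ell+8$. If all primes dividing $|G|$ exceed $\ell$, then $c(G,\alpha)=r$.
\end{coro}

\begin{proof}
The inequalities follow from Lemma \ref{toral} and from \eqref{length} applied to the Sylow subgroups. If $c=c(G,\alpha)<r$, then $c\le\ell$ by Lemma \ref{toral}(2). Under the last hypothesis Theorem \ref{main} then gives $r\le c$, a contradiction.
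\end{proof}

\begin{thm}\label{growth}
Let $G$ be generated by $d$ elements.
\begin{enumerate}
\item[\rm(1)] We have $\MM_v^c(\EE)=\MM(\EE)$ for $c\ge8\lceil d/4\rceil|G|$. More generally, let $G$ act faithfully on a strongly rational $W$ with $W^G$ positive, and let $\FF$ be generated by the $W^G$-submodules of $W$-modules. Then every minimal modular extension of $\FF$ is $\CC_{(V_L\otimes W)^G}$ for some $V_L\in\HH_G$ of rank $8\lceil d/4\rceil|G|$.
\item[\rm(2)] For abelian $G$ we have $c(G)\le8|G|^{1/3}+O(|G|^{1/4})$, with an absolute implied constant. For $G=C_N^3$ with $N$ a prime power, $c(G)\ge2|G|^{1/3}-2$.
\item[\rm(3)] For $G=C_N\rtimes\operatorname{Aut}(C_N)$ with $N=2^m\ge4$, we have $c(G,1)\ge(|G|/2)^{1/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first assertion is Theorem \ref{upper}. The second follows because $\MM(\EE)$ acts transitively on the minimal modular extensions of $\FF$ \cite{LKW}, and this action is given by tensor products \cite[Theorem 7.1]{DNR}.

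(2) Take $d$ minimal and write $G=\prod_{i=1}^dC_{n_i}$ with $n_{i+1}\mid n_i$. Then $\bigwedge^3G=\bigoplus_{i<j<l}C_{n_l}$. Any character of one summand is obtained under $\varphi^*$ by pulling back the action of Proposition \ref{clock} along a homomorphism $G\to C_{n_l}^3$. A tensor product of such actions realizes a given $\alpha$ up to a pointed class. That class is realized faithfully in rank at most $2d+8$ by Lemma \ref{toral}. Therefore
\[
c(G)\le8\sum_{l=3}^d\binom{l-1}2(n_l-1)+2d+8.
\]
Now use $n_l\le|G|^{1/l}$ and $d\le\log_2|G|$. The lower bound follows from Proposition \ref{lsm}(1) and the surjectivity of $\varphi^*$.

(3) Let $V\in\HH_G$ have trivial class and central charge $c$, and let $g$ generate $C_N$. The metric group of $V^{\langle g\rangle}$ is $J\oplus\langle y\rangle$, where $J=\hat C_N$ and $y$ is isotropic of order $N$. The forms $Z_\xi$ of Lemma \ref{transform}(3) have integral coefficients and depend only on $\xi$ modulo $N$. Moreover $Z_{(0,n)}$ is $\eta^c$ times the graded trace of $g^n$ on $V$, for a suitable choice of $y$. Each power of $g$ is conjugate in $G$ to all of its odd powers. So these traces have coefficients in $\Z$, and $Z_{(0,n)}-Z_{(0,2n)}$ is divisible by $2$.

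Take $p=2$ and $f=Z_{(N/2,1)}-Z_{(0,2)}$. Its constant term is $-1$, and $v_s(f)\ge0$ for all $s$. If $b\equiv N/2\pmod N$, then $f|\gamma=Z_{(0,n)}-Z_{(0,2n)}$ with $n=a'N/2+b'$, so $v_s(f)\ge1$. These are the cusps in $\{s\in\Q_2\mid v(s)=1-m\}$, a set of measure $N/4$. Proposition \ref{ineq} gives $c\ge N/2$, and $|G|=N^2/2$.
\end{proof}

\begin{thm}\label{cube}
Let $G=C_p^3$ with $p\equiv1\pmod4$ prime. Then
\[
c(G,\alpha)=
\begin{cases}
8&\text{if $\alpha$ is pointed},\\
2p-2&\text{if $\alpha$ is not pointed and is trivial on all cyclic subgroups},\\
2p+6&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
A pointed class has $\ell(\Gamma^\alpha)\le6$, so Lemma \ref{toral} gives the first case.

Let $\alpha$ be not pointed. Composing the action of Proposition \ref{clock} with an automorphism of $G$, we get a class $\beta$ in central charge $2p-2$ with $\varphi^*(\beta)=\varphi^*(\alpha)$. This action is faithful because the trilinear form is nondegenerate. Since $\alpha\beta^{-1}$ is pointed, $c(G,\alpha)\le2p+6$. By Proposition \ref{lsm}, $c(G,\alpha)\ge2p-2$, and equality forces $\alpha$ to be trivial on all cyclic subgroups. Central charges are multiples of $8$, so the third case follows.

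The same argument shows that $\beta$ is trivial on all cyclic subgroups. If $\alpha$ is too, then all twists of the pointed class $\alpha\beta^{-1}$ are $p$-th roots of unity. Its metric group is then a quadratic space over $\F_p$, in which $\hat G$ has a Lagrangian complement. Hence $\alpha\beta^{-1}=1$, which gives the second case.
\end{proof}

For primes $p\not\equiv1\pmod4$ and $\alpha$ not pointed, the same arguments give only $2(p-1)\le c(C_p^3,\alpha)\le8p$. We have not determined the exact values in that case.

\end{document}
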